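# Woeginger's two problems on enemy-oriented hedonic games, and a dichotomy for blocking rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2012, Woeginger asked for the exact complexity of two existence problems in enemy-oriented hedonic games. The best previous lower bound for each was DP-hardness. We settle both. Deciding whether a strictly core stable partition exists is $\Delta_2^p$-complete. In particular, it is not $\Sigma_2^p$-complete, as had been suggested, unless the polynomial hierarchy collapses. Deciding whether a wonderfully stable partition exists is $\Theta_2^p$-complete. The first lower bound is a case of a dichotomy: every anonymous blocking rule between the core and the strict core either defines the core or has a $\Delta_2^p$-hard existence problem. The proof uses a No-instance as a black box, following Zech and Bullinger.

## 1. Introduction

In an *enemy-oriented hedonic game* [3], each agent regards every other agent as a friend or an enemy. She prefers coalitions with fewer enemies and, subject to that, with more friends. An agent with an enemy in her coalition is better off alone. So stable partitions consist of sets of mutual friends, and only such sets can block them.

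As usual [12], we therefore identify the game with its undirected graph $G$ of mutual friendships. Throughout, a *partition* $\pi$ of $G$ is a partition of $V(G)$ into cliques, called *coalitions*. We write $s_\pi(v)$ for the size of the coalition containing $v$, and $\omega(G)$ for the clique number.

- A nonempty clique $K$ *strongly blocks* $\pi$ if $s_\pi(v)<|K|$ for all $v\in K$. The partition is *core stable* if no clique strongly blocks it.
- A clique $K$ *weakly blocks* $\pi$ if $s_\pi(v)\le |K|$ for all $v\in K$, with at least one strict inequality. The partition is *strictly core stable* if no clique weakly blocks it.
- The partition is *wonderfully stable* if, for every $v$, the coalition of $v$ is a largest clique containing $v$.

Recall that $\mathrm{DP}\subseteq\Theta_2^p=\mathrm P^{\mathrm{NP}[\log]}\subseteq\Delta_2^p=\mathrm P^{\mathrm{NP}}\subseteq\Sigma_2^p$. Hardness of decision problems refers to polynomial-time many-one reductions.

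### Previous results

Dimitrov, Borm, Hendrickx and Sung [3] showed that a core stable partition always exists, obtained by repeatedly removing a maximum clique. They also showed that finding one is NP-hard.

The other two kinds of partition need not exist. Woeginger [12, Open Problems 4.6 and 4.7] asked to pinpoint the complexity of both existence problems. He placed wonderful stability in $\Theta_2^p$. The strict core problem is evidently in $\Sigma_2^p$, and he wrote that he "would not be surprised if it turns out to be $\Sigma_2^p$-complete". Peters [9] posed this question again.

Rey, Rothe, Schadrack and Schend [10] proved both problems DP-hard. To our knowledge these are the best previous lower bounds; see also the recent parameterized study [4]. The strict core problem is known to be $\Sigma_2^p$-complete in two larger classes: additive games [9], and enemy-oriented games with neutral agents [8].

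### New results

**Theorem 1.** Deciding whether an enemy-oriented game has a strictly core stable partition is $\Delta_2^p$-complete.

**Theorem 2.** Deciding whether a graph has a wonderfully stable partition is $\Theta_2^p$-complete.

The hardness in Theorem 1 holds much more generally. The *profile* of a clique $K$ in $\pi$ is the multiset $\{s_\pi(v):v\in K\}$. Call a multiset of $k\ge1$ positive integers *strong* if all its entries are less than $k$. Call it *weak* if all its entries are at most $k$ and some entry is less than $k$.

A *blocking rule* is any set $\mathcal B$ of weak multisets that contains all strong ones. A partition is *$\mathcal B$-stable* if no clique has its profile in $\mathcal B$. Every $\mathcal B$-stable partition is core stable. We assume neither monotonicity nor computability of $\mathcal B$.

**Theorem 3 (dichotomy).** Fix a blocking rule $\mathcal B$. Either the $\mathcal B$-stable partitions of every graph are exactly its core stable partitions, or deciding whether a graph has a $\mathcal B$-stable partition is $\Delta_2^p$-hard.

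The upper bound in Theorem 1 is much less robust. For $q\in[0,1]$, define the quota rule $\mathcal B_q$ to let a weakly blocking clique $K$ block if at least $q|K|$ of its members strictly gain. Thus $\mathcal B_0$ gives the strict core and $\mathcal B_1$ gives the core.

**Theorem 4.** For every fixed rational $q\in(0,1)$, deciding whether a graph has a $\mathcal B_q$-stable partition is $\Sigma_2^p$-complete.

Finally, we sharpen the NP-hardness result of [3].

**Theorem 5.** Finding a core stable partition is $\mathrm{FP}^{\mathrm{NP}}$-complete. That is, one can be found in $\mathrm{FP}^{\mathrm{NP}}$, and every function in $\mathrm{FP}^{\mathrm{NP}}$ can be computed in polynomial time with one call to any routine that finds one.

### Method

Zech and Bullinger [13] prove NP- and coNP-hardness for the convergence of single-agent deviation dynamics from the mere existence of a No-instance. They shrink the No-instance until deleting one agent restores convergence. Their reduction then controls whether that agent is released into the instance.

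We apply this idea to the existence of partitions that are stable against group deviations. To reach $\Delta_2^p$, the release must depend on many adaptive NP queries. Elsewhere this is often done with exponentially large numbers, as in the recent result for maximin share allocations [6], but our input contains no numbers. The main new ingredient is a graph in which *every* core stable partition carries out a prescribed sequence of optimizations, each passing its result to the next (Section 4).

Theorem 2 has a separate proof, given in Section 6.

## 2. The upper bound for the strict core

Put $G^1=G$. While $G^j$ is nonempty, let $L_j$ be the union of all maximum cliques of $G^j$, and put $G^{j+1}=G^j-L_j$. The following lemma is an elementary variant of the maximum-clique removal used in [3, 4], and we claim no novelty for that idea.

**Lemma 6.** A partition $\pi$ is strictly core stable if and only if each $L_j$ is a union of coalitions of size $\omega(G^j)$.

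*Proof.* Let $\pi$ be strictly core stable, and assume the claim for $L_1,\dots,L_{j-1}$. Then $V(G^j)$ is a union of coalitions, so $s_\pi\le\omega(G^j)$ on $G^j$. If some $v\in L_j$ had $s_\pi(v)<\omega(G^j)$, a maximum clique of $G^j$ through $v$ would weakly block. So the coalition of each $v\in L_j$ is a maximum clique of $G^j$, and it lies in $L_j$.

Conversely, assume the condition. Let $K$ be a nonempty clique with $s_\pi\le|K|$ on $K$, and let $j$ be least with $K\cap L_j\neq\emptyset$. Then $K$ lies in $G^j$ and $|K|\ge\omega(G^j)$. Hence $K$ is a maximum clique of $G^j$, so $K\subseteq L_j$ and $s_\pi=|K|$ on $K$. Thus $K$ does not weakly block. ∎

With an NP oracle we can compute all the sets $L_j$ and numbers $\omega(G^j)$ in polynomial time. One more query decides whether the required partitions of the $L_j$ exist. So the strict core problem is in $\Delta_2^p$.

## 3. Every rule other than the core has a No-instance

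We repeatedly use the following immediate fact. If $\pi$ is $\mathcal B$-stable and $U$ is a union of coalitions, then $\pi$ restricts to a $\mathcal B$-stable partition of $G[U]$.

**Lemma 7.** Let $M$ be a multiset of integers $s_1\le\dots\le s_k$, with $k\ge1$ and $s_i\ge i$ for all $i$. There is a graph $H_M$ with $\omega(H_M)\le s_k$ such that, in every core stable partition of $H_M$, some clique has profile $M$.

*Proof.* We use induction on $k$. Let $t=s_k\ge k$, and let $d$ be the multiplicity of $t$ in $M$. If $d=k$, take the complete graph on $t$ vertices. Its only core stable partition has a single coalition.

Otherwise, let $M'$ consist of the first $k-d$ entries and put $H'=H_{M'}$, so that $\omega(H')<t$. Let $\mathcal Q$ be the set of cliques of size $k-d$ in $H'$. Build $H_M$ as follows.

- Take $|\mathcal Q|+1$ disjoint copies of $H'$.
- For each $Q\in\mathcal Q$, add a new clique $P_Q$ of size $t$ and choose $J_Q\subseteq P_Q$ of size $d$.
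- Join $J_Q$ completely to every copy of $Q$.

A clique meeting $P_Q$ lies either in $P_Q$ or in the union of $J_Q$ and one copy of $Q$. This union has $k\le t$ vertices. Hence $\omega(H_M)=t$, and every clique of size $t$ that meets $P_Q$ contains $J_Q$.

Let $\pi$ be core stable. Since $P_Q$ does not strongly block, it meets a coalition of size $t$, and this coalition contains $J_Q$. There are $|\mathcal Q|$ such coalitions, and each meets at most one copy of $H'$. No other coalition has vertices both inside and outside a given copy. So some copy of $H'$ is a union of coalitions.

By induction, this copy contains a clique with profile $M'$. That clique is a copy of some $Q\in\mathcal Q$, and adding $J_Q$ gives a clique with profile $M$. ∎

Call a graph $H$ with a vertex $a$ a *critical pair* for $\mathcal B$ if $H$ has no $\mathcal B$-stable partition but $H-a$ has one.

**Lemma 8.** If some core stable partition of some graph is not $\mathcal B$-stable, then $\mathcal B$ has a critical pair.

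*Proof.* In that partition, some clique has a profile $M\in\mathcal B$, say $s_1\le\dots\le s_k$. We have $s_i\ge i$ for all $i$, since otherwise the $i$ members with the smallest values would strongly block.

Every $\mathcal B$-stable partition is core stable, so by Lemma 7 the graph $H_M$ has no $\mathcal B$-stable partition. Let $H$ be a graph with the fewest vertices among those with no $\mathcal B$-stable partition, and let $a$ be any vertex of $H$. ∎

## 4. Core stable partitions run programs

### 4.1 Programs

A *program* consists of satisfiable Boolean formulas $\varphi_1,\dots,\varphi_n$, one for each *round*, and a finite set of *tokens*. Each token $t$ has a weight $w(t)\in\{1,2,3\}$ and is *active* in some of the rounds. In each round $j$ in which it is active, it has one *test* "$z=b$", where $z$ is a variable of $\varphi_j$ and $b\in\{0,1\}$. Let $\tau$ be the total weight of all tokens.

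A *run* goes through the rounds in order. In round $j$ it chooses a satisfying assignment of $\varphi_j$ and *collects* all previously uncollected active tokens whose tests hold. The choice must be *optimal*: it must maximize the weight collected in that round. Ties may be broken arbitrarily. Write $R_j$ for the set collected in round $j$.

The program is *deterministic* if all runs have the same sets $R_1,\dots,R_n$. It is *clean* if no run ends with two uncollected tokens that are active in a common round.

### 4.2 The graph of a program

All colourings below are proper and use the colours $\mathbb Z_3$. For each round $j$ we build, in polynomial time, a graph $F_j$ with three properties.

- **(F1)** There is an edge $T_jN_j$, and for each variable $z$ of $\varphi_j$ there is a triangle $N_j,\ell_j(z,0),\ell_j(z,1)$. Thus each colouring *encodes* an assignment, in which $z=b$ exactly when $\ell_j(z,b)$ has the colour of $T_j$.
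- **(F2)** The encoded assignments are exactly the satisfying assignments of $\varphi_j$.
- **(F3)** $F_j$ is connected, and every edge lies in a triangle.

To do so, convert $\varphi_j$ to 3-CNF with auxiliary variables and apply the textbook reduction to 3-colouring [2, Problem 34-3]. This gives a connected graph with (F1) and (F2). Adding a new vertex adjacent to both ends of an edge preserves these properties. Doing this once for every original edge gives (F3). By repeating the operation as needed, we may assume that all the $F_j$ have the same number $m$ of vertices.

Let $C$ be the disjoint union of the $F_j$, together with one vertex for each token. If token $t$ has the test "$z=b$" in round $j$, join $t$ to $T_j$, $N_j$ and $\ell_j(z,b)$. Tokens are pairwise nonadjacent.

Call the vertices of $C$ *sites*. Let $X_j$ consist of $V(F_j)$ and the tokens active in round $j$. By (F1):

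> **(∗)** A colouring of $F_j$ extends to a token $t\in X_j$ if and only if the encoded assignment passes the test of $t$ in round $j$. The extension is then unique.

Now fix a graph $H$ with a vertex $a$, a token $r$ of weight 1, and an integer $D>\tau+|V(H)|$. Give every site $x\in V(F_j)$ the weight
$$w(x)=W_j:=(n+1-j)D .$$

The game graph $G$ has a vertex $(x,c,h)$ for each site $x$, each $c\in\mathbb Z_3$ and each $h\in\{1,\dots,w(x)\}$. We say that this vertex lies *over* $x$. Distinct vertices $(x,c,h)$ and $(y,c',h')$ are adjacent exactly when one of the following holds:

- $x=y$ and $c=c'$;
- $x\ne y$, both sites lie in a common $X_j$, and either $c\neq c'$ or $xy\notin E(C)$.

Finally, for each $c\in\mathbb Z_3$, attach a new copy of $H$ by identifying its vertex $a$ with $(r,c,1)$. There are no other edges. The graph $G$ can be built in time polynomial in $D$ and the size of the program.

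For a set $S$ of sites, let $A(S)$ be the set of vertices over $S$. If $S\subseteq X_j$ and $f$ is a colouring of $C[S]$, then
$$K_f=\{(x,f(x),h):x\in S,\ 1\le h\le w(x)\}$$
is a clique of size $\sum_{x\in S}w(x)$. The three cliques $K_f,K_{f+1},K_{f+2}$ partition $A(S)$.

Given a run, put
$$A_j=A(V(F_j)\cup R_j),\qquad G_j=G-(A_1\cup\dots\cup A_{j-1}).$$
The graph $G_j$ depends only on the first $j-1$ rounds. We call $G_{n+1}$ the *remainder* of the run.

### 4.3 Analysis

**Lemma 9.** Let $j\le n$, and fix the first $j-1$ rounds of a run. The maximum cliques of $G_j$ are exactly the cliques $K_f$ obtained as follows: take a colouring of $F_j$ that encodes an optimal choice for round $j$, and extend it to the tokens which that choice collects.

*Proof.* Since $\varphi_j$ is satisfiable, $\omega(G_j)\ge mW_j$.

Let $K$ be a clique of $G_j$. It has at most $w(x)$ vertices over any site $x$, all of the same colour. It meets $A(V(F_i))$ for at most one $i$, and then $i\ge j$. It has fewer than $D$ other vertices, because either it lies in one copy of $H$, or all these other vertices lie over tokens.

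If $K$ meets $A(V(F_i))$ for some $i>j$, then
$$|K|<m(W_j-D)+D\le mW_j.$$
If it does not, and it has no vertex over some site of $F_j$, then
$$|K|<(m-1)W_j+D\le mW_j.$$

So a maximum clique $K$ has a vertex over every site of $F_j$. It therefore lies in $A(X_j)$ and defines a colouring of $F_j$. Let $f$ be the extension of this colouring to all uncollected active tokens whose tests hold. By (∗), $K\subseteq K_f$.

Conversely, every colouring of $F_j$ gives such a clique $K_f$ in $G_j$. Its size is $mW_j$ plus the weight collected by the encoded assignment. The lemma now follows from (F2). ∎

**Lemma 10.** For every core stable partition $\pi$ of $G$, there is a run such that each $A_j$ is a union of three coalitions, each a maximum clique of $G_j$.

*Proof.* Suppose the first $j-1$ rounds have been found. Then $V(G_j)$ is a union of coalitions. Put $k=\omega(G_j)$. Every maximum clique of $G_j$ meets a coalition of size $k$, since otherwise it would strongly block.

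In particular, some coalition is a maximum clique $K_f$ as in Lemma 9. Let the run choose the assignment encoded by $f$ in round $j$.

Let $K_g$ be any other coalition of size $k$ in $G_j$. It is disjoint from $K_f$, so $f(x)\ne g(x)$ for all $x\in V(F_j)$. On a triangle of $F_j$, both $f$ and $g$ are bijections onto $\mathbb Z_3$. A permutation of $\mathbb Z_3$ without fixed points is a translation, so $g-f$ is constant on each triangle. By (F3), it is constant on all of $F_j$. Hence $g$ encodes the same assignment as $f$, and (∗) gives $g=f+1$ or $g=f+2$.

Thus every coalition of size $k$ in $G_j$ is one of the disjoint maximum cliques $K_f,K_{f+1},K_{f+2}$. Each of these three meets a coalition of size $k$, so each is a coalition. Their union is $A_j$. ∎

The next proposition is the black-box step. It uses nothing about $(H,a)$ except that the pair is critical.

**Proposition 11.** Let $(H,a)$ be a critical pair for $\mathcal B$, and let the program be clean. Assume one of the following:

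1. the program is deterministic;
2. $\mathcal B=\mathcal B_q$ and $qD>\tau$.

Then $G$ has a $\mathcal B$-stable partition if and only if some run collects $r$.

*Proof.* Since the program is clean, the remainder of any run is a disjoint union of the following pieces, with no edges between them:

- three complete graphs for each uncollected token other than $r$;
- three copies of $H-a$ if $r$ is collected, and three copies of $H$ otherwise.

Suppose $\pi$ is $\mathcal B$-stable. It is core stable, so Lemma 10 gives a run whose remainder is a union of coalitions. Coalitions are cliques, so each piece is a union of coalitions and inherits a $\mathcal B$-stable partition. Hence no piece is a copy of $H$, and the run collects $r$.

Conversely, take a run that collects $r$. Define $\pi$ as follows.

- Split each $A_j$ into the maximum cliques $K_f,K_{f+1},K_{f+2}$ of $G_j$, where $f$ encodes the choice in round $j$.
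- Make each complete piece of the remainder that comes from an uncollected token a coalition.
- Give each copy of $H-a$ a $\mathcal B$-stable partition.

Suppose a clique $K$ has its profile in $\mathcal B$. Then $K$ weakly blocks $\pi$, and it does not lie in the remainder. Let $j$ be least with $K\cap A_j\ne\emptyset$. Then $K$ lies in $G_j$ and $|K|\ge\omega(G_j)\ge D$. By Lemma 9, $K=K_g$ for a colouring $g$ that encodes an optimal choice in round $j$. Let $R'_j$ be the set of tokens which that choice collects.

Every $v\in K\cap A_j$ has $s_\pi(v)=|K|$. So all members of $K$ who strictly gain lie over tokens in $R'_j\setminus R_j$.

In case 1 we have $R'_j=R_j$, because every optimal choice can be continued to a run. So nobody gains. In case 2, at most $\tau<qD\le q|K|$ members gain. Either way the profile of $K$ is not in $\mathcal B$, a contradiction. ∎

## 5. Proofs of Theorems 1, 3, 4 and 5

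### 5.1 A program for lexicographic maximization

For a satisfiable formula $\varphi(z_1,\dots,z_n)$, let $z^*$ be its lexicographically largest satisfying assignment. Krentel [7] proved two facts:

- deciding whether $z_n^*=1$ is $\Delta_2^p$-complete;
- computing $z^*$ is $\mathrm{FP}^{\mathrm{NP}}$-complete under metric (one-call) reductions.

Assuming satisfiability loses nothing, since we may replace $\varphi$ by $\varphi\vee(\neg z_1\wedge\dots\wedge\neg z_n)$.

Define a program with $n$ rounds, all using the formula $\varphi$, and with the following tokens.

- For $1\le j\le n$, there is a token $r_j$ of weight 1. It is active only in round $j$, with test $z_j=1$.
- For $1\le i\le j<n$ and $b\in\{0,1\}$, there is a token $t(j,i,b)$ of weight 2. It is active in round $j$ with test $z_i=1-b$, and in round $j+1$ with test $z_i=b$.

The tokens $t(j,i,b)$ that survive round $j$ record the first $j$ bits chosen in that round.

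**Lemma 12.** This program is deterministic and clean. It collects $r_j$ if and only if $z_j^*=1$.

*Proof.* We show by induction that, in every run, the choice in round $j$ agrees with $z^*$ on $z_1,\dots,z_j$.

By the induction hypothesis, the tokens $t(j-1,i,b)$ that are uncollected at the start of round $j$ are exactly those with $b=z_i^*$. (For $j=1$ there are no such tokens.) If $j<n$, every assignment collects exactly one of $t(j,i,0)$ and $t(j,i,1)$ for each $i\le j$. So an assignment $z$ collects weight
$$2\,\bigl|\{i<j:z_i=z_i^*\}\bigr|+z_j+c_j ,$$
where $c_j=2j$ for $j<n$ and $c_n=0$.

The assignment $z^*$ collects $2(j-1)+z_j^*+c_j$. An assignment that differs from $z^*$ before position $j$ collects at most $2(j-2)+1+c_j$, which is less. A satisfying assignment that agrees with $z^*$ before position $j$ has $z_j\le z_j^*$. This completes the induction.

The set $R_j$ depends only on the first $j$ bits of the choice, so the program is deterministic. It collects $r_j$ exactly when $z_j^*=1$. Each $t(j,i,b)$ is collected in one of its two rounds, and distinct tokens $r_j$ share no round. So the program is clean. ∎

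**Proof of Theorem 3.** Suppose the first alternative fails. By Lemma 8, $\mathcal B$ has a critical pair $(H,a)$, which is a fixed finite object. Given $\varphi$, build $G$ from the program above with $r=r_n$ and $D=\tau+|V(H)|+1$. This takes polynomial time. By Proposition 11 and Lemma 12, $G$ has a $\mathcal B$-stable partition if and only if $z_n^*=1$. ∎

**Proof of Theorem 1.** Membership was shown in Section 2. The path on three vertices has a core stable partition but no strictly core stable one. So Theorem 3, applied to $\mathcal B_0$, gives hardness. ∎

**Proof of Theorem 5.** Repeatedly removing a maximum clique yields a core stable partition [3], and this can be done in $\mathrm{FP}^{\mathrm{NP}}$.

For hardness, build $G$ as above with $H$ a single vertex, and let $\pi$ be any core stable partition. By Lemmas 10 and 12, the vertex $(r_j,0,1)$ lies in a coalition of size at least $D>1$ if $z_j^*=1$. If $z^*_j=0$, it is isolated in the remainder and so forms a singleton coalition. Thus $z^*$ can be read off from $\pi$. ∎

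### 5.2 Quota rules

**Proof of Theorem 4.** The problem asks whether there is a partition such that every clique fails a polynomial-time test. It is therefore in $\Sigma_2^p$.

Choose $k\ge2$ with $(k-1)/k\ge q$, and consider two cliques of size $k$ that share one vertex. The partition into one of these cliques and the remaining $k-1$ vertices is core stable but not $\mathcal B_q$-stable. By Lemma 8, $\mathcal B_q$ has a critical pair $(H,a)$.

We reduce from the $\Sigma_2^p$-complete problem of deciding $\exists x\,\forall y\ \neg\psi(x,y)$, where $x=(x_1,\dots,x_d)$. The program has two rounds. The formula $\varphi_1$ is a tautology in $x$, and $\varphi_2=\neg u\vee\psi(x,y)$ for a new variable $u$. The tokens are as follows.

| Token | Weight | Test in round 1 | Test in round 2 |
|---|---|---|---|
| $t(i,b)$, for $i\le d$ and $b\in\{0,1\}$ | 3 | $x_i=1-b$ | $x_i=b$ |
| $r'$ | 2 | inactive | $u=1$ |
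| $r$ | 1 | inactive | $u=0$ |

In round 1, every $x$ is optimal. In round 2, repeating that $x$ with $u=0$ collects weight $3d+1$. Any assignment with a different $x$ collects at most $3(d-1)+2$. So round 2 repeats $x$, and it sets $u=1$ exactly when $\psi(x,y)$ holds for some $y$.

Exactly one token stays uncollected, so the program is clean. Some run collects $r$ if and only if $\exists x\,\forall y\ \neg\psi(x,y)$. Now apply case 2 of Proposition 11 with $D=\lceil\tau/q\rceil+|V(H)|+1$. ∎

## 6. Wonderfully stable partitions

Rey et al. [10] observed that a coDP lower bound would suffice for $\Theta_2^p$-hardness. We supply the missing step with a gadget that tests whether two NP questions have the same answer. It needs graphs that can be partitioned into maximum cliques whatever the answer is.

We obtain these from Cayley graphs. The next lemma follows the approach of Codenotti, Gerace and Vigna [1] and of Godsil and Rooney [5]. We include a proof.

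Let $p>3$ be prime, and put $\nu(u)=(u,u^2,u^3)\in\mathbb Z_p^3$ for $u\in\mathbb Z_p$. For a graph $Y$ with $V(Y)\subseteq\mathbb Z_p$, let $\Gamma(Y)$ be the graph on $\mathbb Z_p^3$ in which $g$ and $g'$ are adjacent if $g-g'=\nu(u)-\nu(v)$ for some adjacent $u,v\in V(Y)$.

**Lemma 13.** If $Y$ has an edge, then $\omega(\Gamma(Y))=\omega(Y)$.

*Proof.* The injective map $\nu$ sends cliques to cliques, so $\omega(\Gamma(Y))\ge\omega(Y)$.

For the converse, take a maximum clique $K$ of $\Gamma(Y)$ and translate it to contain $0$. Represent each other element of $K$ as $\nu(u)-\nu(v)$ by one ordered pair $(u,v)$ with $uv\in E(Y)$.

Let $(u,v)$ and $(u',v')$ be two of these pairs. The elements they represent are adjacent, so for some edge $yz$ of $Y$,
$$\nu(u)+\nu(v')+\nu(z)=\nu(v)+\nu(u')+\nu(y).$$
Since $p>3$, Newton's identities show that the first three power sums determine a multiset of three elements of $\mathbb Z_p$. So $\{u,v',z\}=\{v,u',y\}$ as multisets. Since $u\ne v$, $v'\ne u'$ and $z\ne y$, we get
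$$(u,v',z)=(u',y,v)\quad\text{or}\quad(u,v',z)=(y,v,u').$$
Thus the two pairs agree in one coordinate, and their other coordinates are adjacent in $Y$.

If two of the pairs are $(u,v)$ and $(u,v')$, then every other pair also starts with $u$, since it cannot end in both $v$ and $v'$. The same holds with the coordinates exchanged. So all the pairs agree in the same coordinate. The common vertex and the $|K|-1$ other coordinates form a clique of size $|K|$ in $Y$. ∎

**Lemma 14.** Given 3-CNF formulas $\alpha_1$ and $\alpha_2$, one can construct in polynomial time a graph that has a wonderfully stable partition if and only if both formulas are satisfiable or both are unsatisfiable.

*Proof.* By repeating clauses, assume that both formulas have exactly $k\ge3$ clauses.

Let $Y_i$ be the usual clique graph of $\alpha_i$ together with a disjoint clique of size $k-1$. The clique graph has one vertex for each occurrence of a literal, and two occurrences are adjacent if they lie in different clauses and are not complementary. Then $\omega_i:=\omega(Y_i)$ equals $k$ if $\alpha_i$ is satisfiable, and $k-1$ otherwise.

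Choose a prime $p$ with $4k<p<8k$, and regard each $V(Y_i)$ as a subset of $\mathbb Z_p$. Put $L=k(k-1)$. Let $Z_i$ be the graph on $\mathbb Z_p^3\times\{1,\dots,L\}$ in which two vertices are adjacent if their first coordinates are adjacent in $\Gamma(Y_i)$. By Lemma 13, $\omega(Z_i)=\omega_i$.

The graph $Z_i$ can be partitioned into maximum cliques. To see this, let $\{u_1,\dots,u_{\omega_i}\}$ be a maximum clique of $Y_i$. Since $\omega_i$ divides $L$, we can split $\{1,\dots,L\}$ into blocks of size $\omega_i$. For each block $\{h_1<\dots<h_{\omega_i}\}$ and each $g\in\mathbb Z_p^3$, take the clique
$$\{(g+\nu(u_l),\,h_l):1\le l\le\omega_i\}.$$
These $p^3L/\omega_i$ cliques partition $Z_i$. The reduction does not need to compute them.

Output the join of $Z_1$ and $Z_2$, that is, their disjoint union with all edges added between them. Its clique number is $\omega_1+\omega_2$, and every vertex lies in a clique of that size. So a partition is wonderfully stable exactly when every coalition consists of a maximum clique of $Z_1$ and a maximum clique of $Z_2$.

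If such a partition exists, counting its coalitions gives $p^3L/\omega_1=p^3L/\omega_2$, so $\omega_1=\omega_2$. Conversely, if $\omega_1=\omega_2$, pair up the cliques of the two partitions constructed above. ∎

**Proof of Theorem 2.** Membership is due to Woeginger [12]. Binary search with an NP oracle finds the sum, over all vertices $v$, of the size of a largest clique containing $v$. One more query asks whether some partition $\pi$ has $\sum_v s_\pi(v)$ equal to this value.

For hardness we use Wagner's criterion [11, Theorem 5.2]. A language $\Lambda$ is $\Theta_2^p$-hard if there is a polynomial-time map with the following property. It takes 3-CNF formulas $\alpha_1,\dots,\alpha_{2n}$ in which the satisfiable ones form an initial segment. Its output lies in $\Lambda$ exactly when the number of satisfiable formulas is odd.

Given such a sequence, apply Lemma 14 to each pair $(\alpha_{2i-1},\alpha_{2i})$, and take the disjoint union of the resulting graphs. A disjoint union has a wonderfully stable partition if and only if each of its parts has one. So the union has no such partition exactly when some pair has different answers. This happens exactly when the number of satisfiable formulas is odd.

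Non-existence is therefore $\Theta_2^p$-hard. Since $\Theta_2^p$ is closed under complement, so is existence. ∎
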